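# A short proof that the homotopy calculus of Hochschild (co)chains is formal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgushev, Tamarkin and Tsygan proved that the Hochschild cochains and chains of a smooth variety in characteristic zero form a formal sheaf of homotopy calculi. We give a short proof that treats cochains and chains together and does not assume the formality of cochains. The Cartan calculus is generated by functions, vector fields and top-degree forms. We realize these three sheaves by truncating the Hochschild complexes. The homotopy calculus induced from the truncation then maps quasi-isomorphically to both sides.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb K$ be a field of characteristic zero. Differentials have degree $+1$.

A *calculus* is a pair $(V,M)$. Here $V$ is a Gerstenhaber algebra, with bracket of degree $-1$ and no unit required. The space $M$ is a module over the commutative algebra $V$, with action $a\mapsto i_a$. It carries an operator $\delta$ of degree $-1$ such that
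$$\delta^2=0,\qquad [i_a,l_b]=i_{[a,b]},\qquad\text{where } l_b:=[\delta,i_b].$$
The other Cartan identities follow from these. Let $\mathsf P$ be the operad of calculi, with colour $\mathfrak c$ for $V$ and colour $\mathfrak a$ for $M$. A *homotopy calculus* is an algebra over its standard resolution $\mathsf P_\infty=\mathrm{Cobar}(\mathrm{Bar}\,\mathsf P)$.

Let $X$ be a smooth variety over $\mathbb K$, with structure sheaf $\mathcal O$ and tangent sheaf $\mathcal T$. Let $C=(C_{\mathfrak c},C_{\mathfrak a})$ be the pair of sheaves of normalized Hochschild cochains (polydifferential operators) and normalized Hochschild chains (polyjets, in degrees $\le 0$). Let
$$\mathcal H=(\Lambda^\bullet\mathcal T,\ \Omega^{-\bullet})$$
be the Cartan calculus, with zero differential.

The homotopy calculus structure on $C$ is defined by a morphism from $\mathsf P_\infty$ to the Kontsevich–Soibelman operad; see [KS], [DTT2, §4] and [W]. This structure is part of the statement of the theorem. We allow any choice of it and use only two properties.

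**(H1)** The Hochschild–Kostant–Rosenberg (HKR) maps identify the cohomology sheaves of $C$, with their induced operations, with the calculus $\mathcal H$. This is classical [HKR, Y, CST]. Recall also that $C_{\mathfrak c}^{<0}=0$, that $C^0_{\mathfrak c}=\mathcal O$ consists of cocycles, and that $\mathcal T$ is the sheaf of $1$-cocycles.

**(H2)** An element of $\mathsf P_\infty$ acts on cochains of given degrees by a finite linear combination of expressions built from these cochains, each used once, by substitution, multiplication in $\mathcal O$ and insertion of $1$. The coefficients do not depend on $X$. This holds by the definition of the Kontsevich–Soibelman operad in terms of trees.

**Theorem.** *For every smooth variety $X$ over $\mathbb K$ there is a sheaf $E$ of homotopy calculi with strict morphisms*
$$C\longleftarrow E\longrightarrow\mathcal H$$
*that are both quasi-isomorphisms. Together they induce the HKR identification on cohomology sheaves.*

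This is the main theorem of [DTT2] (Theorem 5 there), in full generality.

### 1.2. Previous proofs

The proof in [DTT2] has two layers. The first is the formality of cochains, proved in [DTT1] by Koszul duality for the Gerstenhaber operad and a special subcoalgebra of the bar construction. The second layer [DTT2, §6] treats chains. It proves that the enveloping algebra of a regular Gerstenhaber algebra is homotopy invariant, describes that algebra by differential operators on forms, and establishes a Morita equivalence with $\mathcal D_X[\mathfrak d]/(\mathfrak d^2)$. It then builds an $A_\infty$-morphism into a Čech resolution by obstruction theory.

Willwacher [W] gave another approach, by configuration space integrals over $\mathbb R$ followed by globalization. Calaque and Van den Bergh [CV] reproved the cochain part by formal geometry. The recent work [LSX] treats the calculus of a dg manifold at the level of cohomology, using the Kontsevich and Shoikhet formality theorems. The simplest earlier proof of the full theorem that I know is the combination of [DTT1] and [DTT2].

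### 1.3. What is new

The theorem is known; the proof is new. It replaces both layers by two propositions.

* **Proposition 3.** A cell calculus with generators of low weight is equivalent to $\mathcal H$ as soon as it is so in low weights. The proof is commutative algebra.
* **Proposition 4.** The low-weight part of $\mathcal H$ is realized by a truncation of $C$.

The proof needs no Koszul duality for Gerstenhaber algebras, rings of differential operators, Morita equivalence, Čech resolutions, $\infty$-morphisms, integrals or formal geometry. It uses no formula for the operations on chains. The main reason for the saving is that we generate $\Omega^{-\bullet}$ from the top forms. They sit in the lowest degree, where truncation finds them automatically.

Two ideas are borrowed. The reduction to functions and vector fields, and the vanishing of three ternary homotopies on them, come from [DTT1, Theorem 3]; we reprove this vanishing in §4. Combining weights with canonical truncation is familiar from proofs that purity implies formality, as in [CH]. The lemmas of §2 are standard, and we include their proofs.

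## 2. Preliminaries

Treating connected components separately, we assume that $X$ has pure dimension $n$. Put $\omega=\Omega^n$. Free algebras on sheaves are formed with tensor products over $\mathbb K$, so they commute with taking stalks.

### 2.1. Weights

A monomial of $\mathsf P_\infty$ is a tree whose vertices are labelled by elements of $\mathsf P$. Its *weight* is the sum of the degrees of its labels. Its *level* is its weight minus its degree. A cobar generator with $k$ labels has level $k-1$, so all levels are nonnegative. The differential preserves weight and lowers level by one.

In $\mathsf P$ and in $\mathcal H$ we set weight equal to degree. The quasi-isomorphism $\mathsf P_\infty\to\mathsf P$ then preserves weight. A *weighted* algebra is a dg algebra with an extra $\mathbb Z$-grading that is preserved by the differential and is additive under operations.

A *type* is a pair (colour, weight). The **low** types are
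$$(\mathfrak c,k)\ \text{ with } k\le 1,\qquad\qquad (\mathfrak a,k)\ \text{ with } k\le -n.$$
We write $Y_{\rm low}$ for the low part of a weighted pair $Y$. The nonzero components of $\mathcal H_{\rm low}$ are $\mathcal O$, $\mathcal T$ and $\omega$.

For a weighted two-coloured operad $\mathsf R$, let $\mathsf R_{\rm low}$ be the operad whose colours are the low types. Its operations with input weights $k_1,\dots,k_r$ and output weight $k$ are the operations of $\mathsf R$ that have the prescribed colours and weight $k-\sum k_j$. If $W$ is concentrated in low types, then the free algebras satisfy
$$\mathsf R_{\rm low}(W)=\mathsf R(W)_{\rm low}.\tag{1}$$

### 2.2. Free calculi

Let $\mathsf{Com}\subset\mathsf P$ be the two-coloured operad of nonunital commutative algebras with a module. For a graded pair $W$, let $\ell(W)\subset\mathsf P(W)$ be spanned by the Lie words in $W_{\mathfrak c}$ and by the elements
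$$l_{x_1}\cdots l_{x_r}\delta^e m\qquad (r\ge0,\ x_j\in W_{\mathfrak c},\ m\in W_{\mathfrak a},\ e=0,1).$$

**Lemma 1.** *We have $\mathsf P(W)=\mathsf{Com}(\ell(W))$. If $W$ is low, so is $\ell(W)$.*

*Proof.* The free Gerstenhaber algebra on $W_{\mathfrak c}$ is $\mathrm{Sym}^{\ge1}\mathfrak g$, where $\mathfrak g$ is the free Lie algebra on $W_{\mathfrak c}$ with bracket of degree $-1$. Consider the graded Lie algebra spanned by $\delta$ and by $i_x,l_x$ for $x\in\mathfrak g$, whose nonzero brackets are
$$[\delta,i_x]=l_x,\qquad [i_x,l_y]=i_{[x,y]},\qquad [l_x,l_y]=l_{[x,y]}.$$
A representation $M$ of it is the same as a calculus $(\mathrm{Sym}^{\ge1}\mathfrak g,M)$. Indeed, $i$ extends multiplicatively, and the identity $[i_a,l_b]=i_{[a,b]}$ passes to products by the Leibniz rule. By the Poincaré–Birkhoff–Witt theorem, the free representation on $W_{\mathfrak a}$ is
$$\mathrm{Sym}(\mathfrak g)\otimes U(\mathfrak g[1])\otimes\mathbb K[\delta]/(\delta^2)\otimes W_{\mathfrak a}.$$
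This proves the first claim. For the second, if $x$ has weight $\le1$, then none of $[x,-]$, $l_x$ and $\delta$ raises weight. ∎

### 2.3. Cell algebras

Let $\mathsf R$ be a coloured dg operad without nullary operations. A *cell algebra* is a dg $\mathsf R$-algebra, or a sheaf of them, of the following form. Forgetting differentials, it is the free algebra $\mathsf R(W)$ on $W=\bigoplus_\alpha W^\alpha$. The index $\alpha$ runs over a well-ordered set, and
$$dW^\alpha\subset\mathsf R\Big(\bigoplus_{\beta<\alpha}W^\beta\Big).$$

The *multidegree* of a monomial counts its generators from each $W^\alpha$. Compare two multidegrees at the largest $\alpha$ where they differ. This is a well-ordering, and $d$ is the differential of $\mathsf R$ plus terms that lower multidegree.

**Lemma 2** (cf. [H]).

(a) *Every sheaf $N$ of dg $\mathsf R$-algebras receives a quasi-isomorphism from a cell algebra.*

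(b) *Let $\mathsf R\to\mathsf R'$ be a quasi-isomorphism and let $\mathsf R(W)$ be a cell algebra. Give $\mathsf R'(W)$ the induced differential. Then $\mathsf R(W)\to\mathsf R'(W)$ is a quasi-isomorphism.*

(c) *For weighted algebras in vector spaces, let $q:Y\to Z$ be a surjective quasi-isomorphism in low types. Then every morphism to $Z$ from a cell algebra with low generators lifts to $Y$.*

*Proof.* (a) Start with $D^0=0$. Given $\varphi:D^j\to N$, let $W^j$ be the sheaf of pairs $(z,y)\in D^j[1]\oplus N$ with $dz=0$ and $\varphi(z)=dy$. Form $D^{j+1}$ by freely adjoining $W^j$, with $d(z,y)=z$ and $\varphi(z,y)=y$. On stalks, $\bigcup_j D^j\to N$ is surjective on cocycles, because of the pairs $(0,y)$. It is injective on cohomology by construction.

(b) Filter by multidegree. On the associated graded only the differentials of the operads remain. There the map is a quasi-isomorphism, by the Künneth formula and the exactness of coinvariants for finite groups. Conclude by transfinite induction.

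(c) Lift the given morphism $\varphi$ by induction on $\alpha$, using a homogeneous basis of $W^\alpha$. For a basis element $x$, choose $y$ with $q(y)=\varphi(x)$. Then $dy-\tilde\varphi(dx)$ is a low cocycle in $\ker q$, so it equals $dy'$ for some $y'\in\ker q$. Put $\tilde\varphi(x)=y-y'$. ∎

## 3. Low weights determine the Cartan calculus

**Proposition 3.** *Let $F=\mathsf P(W)$ be a weighted cell algebra on $X$ with $W$ low. Let $p:F\to\mathcal H$ be a morphism of weighted calculi that is a quasi-isomorphism in low types. Then $p$ is a quasi-isomorphism.*

*Proof.* Pass to a stalk and keep only the $\mathsf{Com}$-structure.

**Step 1: $F$ is a cell $\mathsf{Com}$-algebra with low generators.** By Lemma 1, $F$ is free on the low pair $\ell(W)$. Index these generators by multidegree. The differential lowers multidegree, and a factor of a monomial has multidegree at most that of the monomial. This gives the cell condition.

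**Step 2: $\mathcal H$ is resolved by a cell $\mathsf{Com}$-algebra $G$ with low generators.** Let $A$ be the local ring and let $A_+=\mathbb K\oplus A$ be $A$ with a new unit adjoined. Since $A_+\cong\mathbb K\times A$, the free $A$-modules $\mathcal T$ and $\omega$ are projective over $A_+$. Wedge product and contraction give
$$\mathbb K\oplus\mathcal H_{\mathfrak c}=\mathrm{Sym}_{A_+}(\mathcal T[-1]),\qquad 
\mathcal H_{\mathfrak a}=\mathrm{Sym}_{A_+}(\mathcal T[-1])\otimes_{A_+}\omega[n].\tag{2}$$

Choose a cell resolution $B\to A$ of nonunital commutative algebras. Then choose cell (that is, semifree) resolutions of $B_+$-modules $T'\to\mathcal T[-1]$ and $\omega'\to\omega[n]$. Give $B$, $T'$, $\omega'$ the weights $0$, $1$, $-n$. Define $G$ by the formulas (2), with $B_+,T',\omega'$ in place of $A_+,\mathcal T[-1],\omega[n]$. It is a cell $\mathsf{Com}$-algebra on the generators of $B$, $T'$ and $\omega'$, all of which are low.

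Tensor products of copies of $T'$ and $\omega'$ over $B_+$ compute the corresponding derived tensor products over $A_+$. By projectivity these are the ordinary tensor products. Taking coinvariants for symmetric groups, we see that $G\to\mathcal H$ is a quasi-isomorphism.

**Step 3: comparison.** Since $\mathcal H$ has zero differential, $p$ is surjective in low types. By Lemma 2(c), the map $G\to\mathcal H$ lifts to $g:G\to F$.

For each element of a homogeneous basis of $F_{\rm low}$, adjoin to $G$ a pair of free generators $e,de$, and let $g$ send $e$ to that element. In characteristic zero this does not change the cohomology of $G$. So $pg$ is still a quasi-isomorphism, and $g$ is now a surjective quasi-isomorphism in low types.

By Step 1 and Lemma 2(c), $g$ has a section. Hence $H^*(g)$ is surjective. Since $H^*(p)H^*(g)$ is bijective, so is $H^*(p)$. ∎

## 4. Truncating the Hochschild complexes

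Put $\mathsf L=(\mathsf P_\infty)_{\rm low}$ and $\mathsf Q=\mathsf P_{\rm low}$, and let $\mathsf L_s$ be the part of $\mathsf L$ of level $s$. The sequence
$$\cdots\to\mathsf L_2\to\mathsf L_1\to\mathsf L_0\to\mathsf Q\to0\tag{3}$$
is exact.

The canonical truncation $\tau_{\le k}$ keeps everything in degrees $<k$ and the cocycles in degree $k$. For each low type, define a subcomplex of $C$:
$$N_{\mathfrak c,1}=\mathcal T[-1],\qquad N_{\mathfrak c,0}=\mathcal O,\qquad N_{\mathfrak c,k}=0\ \ (k<0),\qquad N_{\mathfrak a,k}=\tau_{\le k}C_{\mathfrak a}\ \ (k\le-n).$$
Thus $N$ is the truncation $\tau_{\le k}$ in every type except $(\mathfrak c,1)$, where we have dropped the summand $\mathcal O$. In weight $k$, take the cohomology class of the component of degree $k$. This defines a map
$$\pi:N\to\mathcal H_{\rm low},$$
which is a quasi-isomorphism in every type by (H1).

**Proposition 4.** *There is a dg suboperad $\mathsf S\subset\mathsf L$ such that $\mathsf S\to\mathsf Q$ is a quasi-isomorphism, $\mathsf S$ preserves $N$, and $\pi$ is a morphism of $\mathsf S$-algebras.*

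*Proof.* **Step 1: a degree count.** Apply an operation of level $s$ and output weight $k$ to homogeneous sections of $N$. The result has degree at most $k-s$. It has degree $k$ only if $s=0$ and every input has degree equal to its weight. In that case the operation and the inputs are cocycles. So the result is a cocycle, and by (H1) its class is given by the corresponding operation of $\mathcal H$. Hence the result always lies in $\tau_{\le k}C$, and $\pi$ commutes with every operation that preserves $N$.

Call an operation *critical* if its output has type $(\mathfrak c,1)$ and each input has type $(\mathfrak c,0)$ or $(\mathfrak c,1)$. A noncritical operation preserves $N$: either its output type is not $(\mathfrak c,1)$, or one of its inputs lies in a zero component of $N$.

On functions and vector fields, a critical operation of level $s$ takes values in degree exactly $1-s$. So it preserves $N$ if $s\ne1$. If $s=1$, its values are functions, and it preserves $N$ exactly when they all vanish.

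Let $\mathsf L'\subset\mathsf L$ be the dg suboperad of operations preserving $N$. It contains $\mathsf L_s$ for all $s\neq1$. By (3), the projection
$$\mathsf L'\to\widetilde{\mathsf Q}:=\mathsf L_0/d\mathsf L'_1$$
is a surjective quasi-isomorphism. The map $\widetilde{\mathsf Q}\to\mathsf Q$ is surjective, and it is bijective on noncritical operations.

It now suffices to find a morphism of operads $\sigma:\mathsf Q\to\widetilde{\mathsf Q}$ that is a section of this map. We can then take $\mathsf S$ to be the preimage of $\sigma(\mathsf Q)$ in $\mathsf L'$.

**Step 2: three relations hold in $\widetilde{\mathsf Q}$.** Write $xy$ and $[x,y]$ for the one-vertex generators of $\mathsf P_\infty$ that lift the product and the bracket. They are cocycles and have the usual symmetries. By (H1), they give the usual $fg$, $fv$, $v(f)$ and $[v,w]$ on functions and vector fields.

We write operations as multilinear expressions in closed variables. The variables $f,g,h$ have degree and weight $0$, and $u,v,w$ have degree and weight $1$. Put
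$$\begin{aligned}
\mathrm{As}(x,y,z)&=(xy)z-x(yz),\\
\mathrm{Lb}_v(x,y)&=[v,xy]-[v,x]y-x[v,y],\\
\mathrm{Jac}(u,v,w)&=[u,[v,w]]-[[u,v],w]-[v,[u,w]].
\end{aligned}$$
We claim that
$$\mathrm{As}(f,g,v)=0,\qquad \mathrm{Lb}_v(f,w)=0,\qquad \mathrm{Jac}(u,v,w)=0\qquad\text{in }\widetilde{\mathsf Q}.\tag{4}$$

For a critical $r\in\ker(\mathsf L_0\to\mathsf Q)$, choose $y\in\mathsf L_1$ with $dy=r$. Let $\theta(r)$ be the $\mathcal O$-valued operation that $y$ defines on functions and vector fields. It does not depend on $y$, since two choices differ by an element of $d\mathsf L_2\subset\mathsf L'_1$. By Step 1, $r$ vanishes in $\widetilde{\mathsf Q}$ exactly when $\theta(r)=0$.

The map $\theta$ is linear and commutes with substituting products and brackets for variables. It also satisfies
$$\theta(fr)=f\,\theta(r),\qquad\theta([v,r])=v(\theta(r)),\qquad\theta(r'v)=0,\tag{5}$$
where $r'\in\ker(\mathsf L_0\to\mathsf Q)$ has output weight $0$. To see this, use the primitives $fy$, $[v,y]$ and $y'v$, where $dy'=r'$, and note that $y'$ takes values in $C_{\mathfrak c}^{-1}=0$.

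Vector fields are derivations and kill $1$. So (H2) gives constants $\alpha,\beta,\mu,\nu$, independent of $X$, such that
$$\begin{aligned}
a(f,g,v)&:=\theta(\mathrm{As}(f,g,v))=\alpha\, f\,v(g)+\beta\, g\,v(f),\\
b_v(f,w)&:=\theta(\mathrm{Lb}_v(f,w))=\mu\, v(w(f))+\nu\, w(v(f)).
\end{aligned}$$
It also gives $\theta(\mathrm{Jac})=0$: with no function among the inputs, every expression applies some vector field to $1$.

Expanding both sides verifies the pentagon identity in $\mathsf L_0$:
$$\mathrm{As}(fg,h,v)+\mathrm{As}(f,g,hv)=\mathrm{As}(f,g,h)\,v+\mathrm{As}(f,gh,v)+f\,\mathrm{As}(g,h,v).$$
Applying $\theta$ and (5), we get
$$0=a(fg,h,v)+a(f,g,hv)-a(f,gh,v)-f\,a(g,h,v)=\beta\,gh\,v(f)-\alpha\,fg\,v(h).$$
This holds on every smooth variety, in particular on $\mathbb A^2$ with coordinates $z_1,z_2$. Take $v=\partial_1$, and take $(f,g,h)=(z_1,1,1)$ and then $(1,1,z_1)$. This gives $\beta=\alpha=0$.

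Expanding both sides also verifies
$$\begin{aligned}
&\mathrm{Lb}_v(fg,w)+\mathrm{Lb}_v(f,g)\,w-\mathrm{Lb}_v(f,gw)-f\,\mathrm{Lb}_v(g,w)\\
&\qquad=[v,\mathrm{As}(f,g,w)]-\mathrm{As}([v,f],g,w)-\mathrm{As}(f,[v,g],w)-\mathrm{As}(f,g,[v,w]).
\end{aligned}$$
Since $a=0$, the map $\theta$ kills the right side. Therefore
$$0=b_v(fg,w)-b_v(f,gw)-f\,b_v(g,w)=(\mu+\nu)\,v(f)\,w(g)+\nu\,v(g)\,w(f).$$
Take $v=\partial_1$ and $w=\partial_2$, and take $(f,g)=(z_2,z_1)$ and then $(z_1,z_2)$. This gives $\nu=\mu=0$, and (4) is proved.

**Step 3: the section.** The part of $\mathsf Q$ of colour $\mathfrak c$ has the following presentation. The generators, with their usual symmetries, are:

* the brackets $[x,y]$ of two low variables;
* the products $x_1\cdots x_r$ of $r\ge2$ low variables whose total weight is at most $1$.

The relations are:

* the Jacobi identity;
* the Leibniz rule for $[x,\,x_1\cdots x_r]$;
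* flattening: a product with a product as one of its factors equals the product of all the variables.

Every subexpression in these relations is low, because bracketing with a low element does not raise weight. The relations reduce any expression to a linear combination of products of basic Lie words. These products form a basis of the Gerstenhaber operad, by Lemma 1. So this is indeed a presentation.

Let $\sigma$ send each noncritical generator to its unique lift. The critical generators are $[v,w]$ and $f_1\cdots f_r\,v$. Send them to the classes of $[v,w]$ and $(f_1\cdots f_r)\,v$, where the inner product of functions is noncritical and hence unambiguous.

Noncritical relations are preserved automatically. In a critical flattening or Leibniz relation, exactly one factor of the product has weight $1$. Using the noncritical relations, the critical ones therefore become either tautologies or
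$$\Phi(\Psi v)=(\Phi\Psi)v,\qquad [u,\Phi v]=[u,\Phi]v+\Phi[u,v],\qquad \mathrm{Jac}(u,v,w)=0,$$
where $\Phi$ and $\Psi$ are products of variables of weight $0$. These hold by (4).

Finally, send each operation involving the colour $\mathfrak a$ to its unique lift. Any composite involving this colour is noncritical, so $\sigma$ respects all compositions. ∎

## 5. Proof of the theorem

By Proposition 4 and Lemma 2(a), there is a quasi-isomorphism of $\mathsf S$-algebras
$$D=\mathsf S(W)\to N$$
with $D$ a cell algebra. Regard $W$ as a weighted pair of sheaves concentrated in low types. By (1), we have $D\subset\mathsf P_\infty(W)$. The differential on the generators $W$ therefore defines weighted cell algebras
$$E=\mathsf P_\infty(W),\qquad F=\mathsf P(W).$$

The maps $D\to N\to C$ and $D\to N\xrightarrow{\pi}\mathcal H_{\rm low}$ extend uniquely to morphisms of $\mathsf P_\infty$-algebras
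$$C\xleftarrow{\ \psi\ }E\xrightarrow{\ \chi\ }\mathcal H.$$
These commute with the differentials because they do so on $W$. The map $\chi$ preserves weight and factors as $E\to F\xrightarrow{p}\mathcal H$.

By Lemma 2(b), both $E\to F$ and
$$D=\mathsf S(W)\to\mathsf Q(W)=F_{\rm low}$$
are quasi-isomorphisms. Since $D\to N\to\mathcal H_{\rm low}$ is a quasi-isomorphism, $p$ is a quasi-isomorphism in low types. By Proposition 3, $p$ is a quasi-isomorphism, and hence so is $\chi$.

Now consider the morphism of sheaves of calculi
$$H^*(\psi)\circ H^*(\chi)^{-1}:\ \mathcal H\to H^*(C)=\mathcal H.$$
A germ of $\mathcal H_{\rm low}$ is represented by a cocycle of $D$. By the definition of $\pi$, the image of this cocycle in $C$ represents the same germ. So the morphism is the identity on $\mathcal O$, $\mathcal T$ and $\omega$. These generate $\mathcal H$ by (2), so it is the identity. Hence $\psi$ is a quasi-isomorphism too, and the induced identification is the HKR one. ∎

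**Remark.** Besides (H1) and (H2), we used only that $\mathcal T$ is locally free of rank $n$ and that $\Omega^\bullet$ is the exterior algebra of its dual. The same proof therefore applies to the sheaves of holomorphic or smooth functions on a manifold, which gives [DTT2, Theorem 6].
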